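\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\An}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\mgen}{\Sigma^{\mathcal G}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\tM}{\widetilde M}
\newcommand{\tA}{\widetilde A}

\begin{document}
\title{A Gaussian component in the nodal count of large metric graphs}
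\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nodal surplus of a Laplacian eigenfunction on a metric graph is its number of zeros in excess of Sturm's count. Alon, Band and Berkolaiko conjectured that its distribution is asymptotically Gaussian, with variance comparable to the first Betti number $\beta$. We prove the lower bound on the variance, with the optimal constant $1/4$, for every graph whose average degree exceeds a fixed power of $\log\beta$. Nothing else is assumed about the graph, and the edge lengths are arbitrary rationally independent numbers. We show that the centered surplus is asymptotically the sum of a Gaussian of variance $\beta/4$ and an independent remainder. For these graphs, the Gaussian law therefore follows from the upper bound $\beta/4$ on the variance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Sturm's theorem, the $n$-th eigenfunction of an interval has $n-1$ zeros. On a metric graph with $\beta$ independent cycles, a generic $n$-th eigenfunction has $n-1+\sigma(n)$ zeros, where $0\le\sigma(n)\le\beta$ \cite{Ber}. The \emph{nodal surplus} $\sigma(n)$ is also a Morse index, both of the eigenvalue under magnetic perturbation \cite{BW} and, in the discrete setting, of a quadratic form on the cycle space \cite{BBG}.

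Blum, Gnutzmann and Smilansky \cite{BGS} proposed nodal statistics as a test for quantum chaos, and Gnutzmann, Smilansky and Weber \cite{GSW} predicted a Gaussian law for large well connected graphs. Alon, Band and Berkolaiko \cite{ABB18} showed that, for rationally independent edge lengths, $\sigma$ has a limiting distribution with mean $\beta/2$. In \cite{ABB} they conjectured that this distribution becomes Gaussian as $\beta\to\infty$, with variance of order $\beta$. They proved this for graphs with disjoint cycles, for stowers and for mandarins, where the surplus is exactly or nearly binomial. The recent review \cite{BG} still presents the statement as a conjecture. Its analogue for randomly signed matrices \cite{AG} was disproved in \cite{AMU}.

In the three solved families, the surplus splits over the cycles or is given by an explicit formula. In general it depends on the signs of the eigenfunction at all vertices, and each of these signs depends on the whole graph. Nothing obvious prevents the contributions of different edges from cancelling, and we know of no published lower bound on the variance for graphs without special structure.

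In this paper we treat all graphs with at most $\beta/(\log\beta)^{25}$ vertices. We make no assumption of expansion, regularity or girth, and none on localization of the eigenfunctions. The results, stated in Section~\ref{sec:main}, are three. First, the surplus contains an independent Gaussian component of variance $\beta/4$. Second, $\var(\sigma)\ge(\frac14-o(1))\beta$, which is the lower half of the variance conjecture with the best constant. Third, the Gaussian conjecture for these graphs is reduced to an estimate of one moment: it holds whenever $\var(\sigma)\le(\frac14+o(1))\beta$. This upper bound was itself suggested in \cite{ABB}. We do not prove it, and our method does not reach graphs of bounded degree.

Lower bounds on fluctuations are usually obtained by resampling or slightly shifting independent inputs \cite{WA,Ch}. Here the natural inputs are the edge phases, and a change in one phase can alter the eigenfunction everywhere. We keep the vertex values of the eigenfunction fixed instead. The phases are then coupled by a determinant, and most of the work goes into finding observables that this determinant cannot detect.

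\section{Definitions and preliminaries}

Let $\Gamma$ be a finite connected graph with $V$ vertices and $E$ edges, so that $\beta=E-V+1$. Loops, multiple edges and vertices of degree one are allowed. As in \cite{ABB}, there are no vertices of degree two. The degree of $v$, with loops counted twice, is $d_v$, and $D$ is the diagonal matrix of degrees. A \emph{mandarin} is a graph with two vertices and no loops.

A \emph{standard graph} is $\Gamma$ with edge lengths $\ell_e>0$ and the Laplacian with Neumann--Kirchhoff vertex conditions. An eigenfunction is \emph{generic} if its eigenvalue is simple and it is nonzero at every vertex. For rationally independent lengths, each value of the surplus occurs with a limiting frequency among the generic eigenfunctions \cite{ABB18}. These frequencies define the random variable $\sigma$, which has mean $\beta/2$.

Following Barra and Gaspard \cite{BaGa}, we attach to an eigenvalue $k^2$ the point $\kappa=(k\ell_e)_e$ of the torus $(\R/2\pi\mathbb Z)^E$. As the lengths vary, these points fill the \emph{secular manifold}. Generic eigenfunctions fill a smooth hypersurface $\mgen$ inside it, and the surplus is a function on $\mgen$. For an edge $e$, let $\Pb_e$ be the probability measure on $\mgen$ proportional to $|\bigwedge_{j\ne e}d\kappa_j|$.

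\begin{lem}[{\cite[Sections 4 and 6]{ABB}, \cite{CdV}}]\label{lem:ABB}
\leavevmode
\begin{enumerate}
\item For any rationally independent lengths, the law of $\sigma$ is a convex combination of the laws of the surplus under the measures $\Pb_e$.
\item Under $\Pb_e$, the phases $\kappa_j$, $j\ne e$, are independent and uniform.
\item The measures $\Pb_e$ are mutually absolutely continuous.
\end{enumerate}
\end{lem}

Part (3) holds because the density of $\Pb_e$ with respect to surface measure is proportional to the squared amplitude of the eigenfunction on $e$, which is positive on $\mgen$.

\section{Conjecture and main results}\label{sec:main}

\begin{conjecture}[{\cite[Conjecture 3.1]{ABB}}]\label{conj}
For any sequence of standard graphs with rationally independent lengths and $\beta\to\infty$, the variable $(\sigma-\beta/2)/\sqrt{\var(\sigma)}$ converges in distribution to $N(0,1)$, and $\beta/C\le\var(\sigma)\le C\beta$ for some constant $C$ and all large $\beta$.
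\end{conjecture}

\subsection{The Gaussian component}

We normalize the surplus as one would a binomial variable:
\[
\hs:=\frac{2\sigma-\beta}{\sqrt\beta}.
\]

\begin{thm}\label{thm:main}
Consider any sequence of standard graphs with rationally independent lengths, such that $\beta\to\infty$ and
\begin{equation}\label{eq:hyp}
V\le\frac{\beta}{(\log\beta)^{25}}.
\end{equation}
Then, on a suitable probability space, $\hs=Z+Y$, where $Z$ is asymptotically standard Gaussian and asymptotically independent of $Y$. That is, for all $r,s\in\R$,
\begin{equation}\label{eq:main}
\Ex\,e^{isZ+irY}-e^{-s^2/2}\,\Ex\,e^{irY}\longrightarrow0.
\end{equation}
\end{thm}

\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item $\liminf\var(\sigma)/\beta\ge1/4$.
\item Every subsequential limit law of $\hs$ is the convolution of $N(0,1)$ with a probability measure.
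\item If $\limsup\var(\sigma)/\beta\le1/4$, then the sequence satisfies Conjecture~\ref{conj}.
\end{enumerate}
\end{cor}

\begin{proof}
Taking $s=r$ in \eqref{eq:main} gives $\Ex e^{ir\hs}=e^{-r^2/2}\Ex e^{irY}+o(1)$. Since $1-\cos x\le x^2/2$, we get $\liminf\Ex\hs^2\ge2(1-e^{-r^2/2})/r^2$, and (1) follows as $r\to0$. If $\hs$ converges in law along a subsequence, then so does $Y$, by L\'evy's continuity theorem. This gives (2). In (3), the variables $\hs$ are tight, and every limit $N(0,1)*\nu$ has second moment at most $1$. Hence $\nu$ is the point mass at $0$. Moreover, $\var(\sigma)/\beta\to1/4$ by (1).
\end{proof}

\begin{rem}
Condition \eqref{eq:hyp} holds for every large simple graph of average degree at least $(\log V)^{26}$, whatever its girth or bottlenecks. We have not optimized the exponent. The constant $1/4$ is optimal, since flowers and mandarins attain it \cite[Section 7]{ABB}.
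\end{rem}

\begin{rem}
All graphs tested numerically in \cite{ABB} had $\beta/10\le\var(\sigma)\le\beta/5$. By Corollary~\ref{cor:main}, this range cannot persist for two of the tested families, the complete graphs and the Erd\H os--R\'enyi graphs.
\end{rem}

\subsection{Outline of the proof}

Up to the signature of a $V\times V$ matrix, $2\sigma-\beta$ is a sum of signs $X_e$, one for each edge. We replace $X_e$ by a variable $T_e$, close to it in $L^2$, which is almost orthogonal to every holomorphic function of the phase $\kappa_e$. The sum of the $T_e$ will be the Gaussian component. To show that $T_e$ is uncorrelated with everything else, we use three ingredients.
\begin{enumerate}
\item A formula for the joint law of the phases and the vertex values (Section~\ref{sec:vertex}). In it the phases are coupled by Kirchhoff's conditions and by the absolute value of a determinant.
\item Bounds on the reduced resolvent (Section~\ref{sec:resolvent}). They show that this determinant has no zeros when a few phases vary in a large complex domain.
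\item \emph{Reservoirs} (Section~\ref{sec:reservoir}). These are sets of $O(\log\beta)$ nearly resonant edges which compensate for a change of $\kappa_e$, so that all vertex values stay exactly the same.
\end{enumerate}
In Section~\ref{sec:gauss} we combine them into an approximate Gaussian integration by parts formula. The conclusion has the form of H\'ajek's convolution theorem \cite{Ha}, although we do not use that theorem.

For mandarins, $\hs$ converges to $N(0,1)$ by \cite[Proposition 7.1]{ABB}, and we may take $Y=0$. From now on $\Gamma$ is not a mandarin. By Lemma~\ref{lem:ABB}(1), it is enough to prove \eqref{eq:main} under $\Pb=\Pb_{e_0}$, uniformly in the edge $e_0$. We put
\[
L:=\log E,
\]
and assume that $L$ is large. By \eqref{eq:hyp}, $E/\beta\to1$ and $VL^{24}=o(E)$. The letters $c,C$ denote positive absolute constants. ``With high probability'' means with probability $1-o(1)$, uniformly over the graphs and over $e_0$.

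\section{The secular manifold in terms of vertex values}\label{sec:vertex}

\subsection{The Dirichlet-to-Neumann matrix}

By Lemma~\ref{lem:ABB}, almost surely $\sin\kappa_e\ne0$ for all $e$. Put $t_e:=\tan(\kappa_e/2)$. The variables $t_e$, $e\ne e_0$, are independent with the Cauchy density $\rho(t)=1/\pi(1+t^2)$. For an edge $e$ with ends $u,v$, put $b_e^\pm:=\one_u\pm\one_v\in\R^V$ and
\begin{equation}\label{eq:M}
M_e(t):=\tfrac12\big(t\,b_e^+(b_e^+)^\top-t^{-1}b_e^-(b_e^-)^\top\big),\qquad M:=\sum_eM_e(t_e).
\end{equation}
For $u\ne v$, the matrix $M_e(t_e)$ has the entries $-\cot\kappa_e$ at $(u,u)$ and $(v,v)$, and $1/\sin\kappa_e$ at $(u,v)$. When all $t_e=i$, we have $M=iD$.

If $f\in\R^V$ is extended to a solution of $-f''=k^2f$ on each edge, then $k(Mf)(v)$ is the sum of the outgoing derivatives at $v$. A point therefore belongs to $\mgen$ exactly when $\ker M$ is spanned by a nowhere vanishing vector $f$. We fix a vertex $o$ and normalize $f$ by $f(o)=1$. Define
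\[
X_e:=-\sgn\big(f(u)f(v)\,t_e\big),
\]
and let $\sig M=n_+(M)-n_-(M)$ be the signature of $M$.

\begin{lem}\label{lem:count}
Almost surely, $2\sigma-\beta=\sum_eX_e-\sig M$.
\end{lem}

\begin{proof}
We use the standard splitting argument of \cite{Fr}. The form $\int(|h'|^2-k^2|h|^2)$ is the orthogonal sum of its restrictions to the functions vanishing at all vertices and to the edgewise solutions. On the latter it equals $-k\langle h,Mh\rangle$. Hence $n-1=\sum_e\lfloor k\ell_e/\pi\rfloor+n_+(M)$. The edge $e$ carries $\lfloor k\ell_e/\pi\rfloor+(1+X_e)/2$ zeros. Subtract, and use $n_+(M)+n_-(M)=V-1$.
\end{proof}

\begin{lem}\label{lem:unequal}
Almost surely, $|f(u)|\ne|f(v)|$ for all adjacent vertices $u\ne v$.
\end{lem}

\begin{proof}
Let $e$ join $u$ and $v$, and let $\Lambda$ be the Schur complement of $M$ onto $\{u,v\}$. If $f(v)=\pm f(u)$, then $\Lambda_{uu}=\Lambda_{vv}$. The difference $\Lambda_{uu}-\Lambda_{vv}$ is a rational function of the variables $t_j$, $j\ne e$. By Lemma~\ref{lem:ABB}(2),(3), it suffices to show that it is not identically zero.

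Since $\Gamma$ is not a mandarin, some edge $j$ at $u$ (say) does not end at $v$. Set all other variables equal to $i$, so that $\Lambda_{vv}=id_v$. If $j$ is a loop, then $\Lambda_{uu}=2t_j+\mathrm{const}$. If $j$ ends at a third vertex $w$, then
\[
\Lambda_{uu}=i(d_u-1)+\frac{i(d_w-1)z-1}{i(d_w-1)+z},\qquad z=\frac{t_j-t_j^{-1}}2.
\]
This is not constant, because $d_w\ne2$.
\end{proof}

\subsection{The joint law of phases and vertex values}

Let $M^o$ be $M$ with the row and column of $o$ deleted. We write $\delta(Mf)\,dt\,df$ for the Leray measure on the variety $\{(t,f):M(t)f=0,\ f(o)=1\}$. The following formula is of Kac--Rice type (compare \cite{AW}).

\begin{lem}\label{lem:KR}
Up to a constant factor, the law of $(t,f)$ is
\begin{equation}\label{eq:KR}
I(t_{e_0},f)\,|\det M^o|\prod_{e\ne e_0}\rho(t_e)\;\delta(Mf)\,dt\,df,\qquad I(t,f):=\langle f,M_{e_0}'(t)f\rangle.
\end{equation}
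\end{lem}

\begin{proof}
The generic points are those where $f$ is nowhere zero and $M^o$ is invertible. Near such a point, let $f(t)$ solve the equations $(Mf)(v)=0$, $v\ne o$, and put $s(t):=(Mf(t))(o)=\langle f(t),Mf(t)\rangle$. Then $\partial s/\partial t_{e_0}=I>0$. Integrating first in $f$ and then in $t_{e_0}$ turns $\delta(Mf)\,dt\,df$ into $|\det M^o|^{-1}I^{-1}\prod_{e\ne e_0}dt_e$. Thus \eqref{eq:KR} becomes $\prod_{e\ne e_0}\rho(t_e)\,dt_e$, which is proportional to $\Pb$.
\end{proof}

\section{The reduced resolvent}\label{sec:resolvent}

We remove the kernel of $M$ by putting
\[
\tM:=M+\frac{Dff^\top D}{\langle f,Df\rangle},\qquad A:=D^{-1/2}MD^{-1/2},\qquad\tA:=D^{-1/2}\tM D^{-1/2}.
\]
The matrix $\tA$ is $A$ plus the orthogonal projection onto $\ker A$. The adjugate of $M$ is $\det M^o\cdot ff^\top$, so
\begin{equation}\label{eq:tM}
\det\tM=\langle f,Df\rangle\det M^o,\qquad\sig\tM=\sig M+1.
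\end{equation}
For a vertex $v$ and a set of vertices $W$, define
\[
g_v=g_v(\tM):=d_v^{-1}\big(|\tA|^{-1}\big)_{vv},\qquad g_W:=\sum_{v\in W}g_v.
\]

\subsection{Stability under local perturbations}

\begin{lem}\label{lem:stable}
Let $B$ be a complex symmetric matrix supported on $W\times W$, with $\theta:=\|B\|\,g_W\le1/10$.
\begin{enumerate}
\item $|\det(\tM+B)/\det\tM-1|\le2\theta$. If $B$ is real, then $\sig(\tM+B)=\sig\tM$.
\item For every vertex $w$, the function $B\mapsto g_w(\tM+B)$ extends holomorphically from the real matrices $B$, and $|g_w(\tM+B)-g_w|\le g_w/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $\eta$, put $G_\eta:=(\tM+i\eta D)^{-1}$. Then $G_\eta=K^\top O_\eta K$, where $K=|\tA|^{-1/2}D^{-1/2}$ and $\|O_\eta\|\le1$. The $v$-th column of $K$ has squared norm $g_v$. Hence the $W\times W$ block of $G_\eta$ has trace norm at most $g_W$, and the $w$-th row of $G_\eta$, restricted to $W$, has norm at most $\sqrt{g_wg_W}$. It follows that $|\det(1+G_0B)-1|\le e^\theta-1$. Applying this along the segment from $0$ to $B$ proves (1).

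For (2), let $P_\eta:=G_\eta DG_{-\eta}$. This matrix is positive definite, and
\[
g_w=\frac2\pi\int_0^\infty P_\eta(w,w)\,d\eta.
\]
We use this formula to define the extension. When $\tM$ is replaced by $\tM+B$, the matrix $P_\eta$ becomes
\[
P_\eta'=(1-G_\eta B_\eta)\,P_\eta\,(1-B_{-\eta}G_{-\eta}),\qquad B_\eta:=B(1+G_\eta B)^{-1}.
\]
The matrix $B_\eta$ is supported on $W\times W$ and has norm at most $1/(9g_W)$. So the $w$-th row of $G_\eta B_\eta$ and the $w$-th column of $B_{-\eta}G_{-\eta}$ are supported on $W$ and have norm at most $\frac19\sqrt{g_w/g_W}$. With $\pi_\eta:=\sum_{v\in W}P_\eta(v,v)$, we obtain
\[
|P_\eta'(w,w)-P_\eta(w,w)|\le\frac29\Big(P_\eta(w,w)\,\pi_\eta\frac{g_w}{g_W}\Big)^{1/2}+\frac1{81}\,\pi_\eta\frac{g_w}{g_W}.
\]
Integrating in $\eta$ and using the Cauchy--Schwarz inequality gives the bound $(\frac29+\frac1{81})g_w$.
\end{proof}

\subsection{A bound on the trace}

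We use the exact averaging over Cauchy variables familiar from the Lloyd model \cite{Ll}. Let $F$ be a rational function of $(t_e)_{e\ne e_0}$, holomorphic when all $\im t_e>0$, and let $F(i)$ be its value at $(i,\dots,i)$. The Poisson formula, Jensen's inequality and Fatou's lemma give the following.
\begin{itemize}
\item If $F$ is bounded on this domain, then $\Ex F=F(i)$ and $\Ex\log|F|\ge\log|F(i)|$.
\item If $\im F\ge0$ on this domain, then $\Ex\im F\le\im F(i)$. If also $F$ is real at real points and $F(i)=iy$, then $F$ has the Cauchy law of scale $y$. (Apply the first statement to $e^{isF}$, $s>0$.)
\end{itemize}

\begin{lem}\label{lem:trace}
With high probability, $\sum_vd_vg_v=\tr|\tA|^{-1}\le2VL^3$.
\end{lem}

\begin{proof}
Let $\widehat A$ be $A$ with the ends of $e_0$ deleted. It does not depend on $t_{e_0}$, and its imaginary part is positive definite when all $\im t_e>0$. Therefore $\Ex(\widehat A+i\eta)^{-1}=(i+i\eta)^{-1}$ for $\eta>0$. Taking imaginary parts, the expected number of eigenvalues of $\widehat A$ in $[-\eta,\eta]$ is at most $2\eta V$. Put $\eta_0:=1/(VL)$. By Markov's inequality, with high probability
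\begin{equation}\label{eq:Ahat}
\|\widehat A^{-1}\|\le1/\eta_0,\qquad\tr|\widehat A|^{-1}\le VL^2.
\end{equation}
If $e_0$ is a loop, the lemma follows by interlacing. Otherwise, interlacing controls all eigenvalues of $A$ except the two of smallest modulus, one of which is $0$. It remains to show that the other one is unlikely to have modulus below $\eta_1:=1/(VL^3)$.

Let $u,v$ be the ends of $e_0$, and write
\[
A=\begin{pmatrix}A_0+N&A_1^\top\\A_1&\widehat A\end{pmatrix},\qquad\Lambda(\eta):=A_0-A_1^\top(\widehat A+i\eta)^{-1}A_1,\qquad H:=-\widehat A^{-1}A_1.
\]
Here the $2\times2$ matrix $N$ is the contribution of $e_0$, and $\det N=-1/(d_ud_v)$. The matrix $\Lambda(\eta)$ does not depend on $t_{e_0}$. It has nonnegative imaginary part when all $\im t_e>0$, and its value at $(i,\dots,i)$ is $i\,\mathrm{diag}(1-1/d_u,1-1/d_v)$. Put $\Lambda:=\Lambda(0)$. On the event \eqref{eq:Ahat} we have $\im\Lambda(\eta_0)\ge\frac12\eta_0H^\top H$. Also $\Ex\tr\im\Lambda(\eta_0)\le2$, and the quadratic forms of $\Lambda$ at unit vectors are Cauchy of scale at most $1$. So with high probability
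\[
\|H\|^2\le2VL^2,\qquad\|\Lambda\|\le L^{1/2}.
\]

Suppose that $\|Ah\|\le\eta_1\|h\|$ on a two-dimensional space. Writing $h=(b,\hat h)$ and $Ah=(r,\hat r)$, we have
\[
\hat h=Hb+\widehat A^{-1}\hat r,\qquad(\Lambda+N)b=r+H^\top\hat r.
\]
The first identity gives $\|h\|\le2(1+\|H\|)\|b\|$, so $b$ ranges over all of $\R^2$. The second then gives
\begin{equation}\label{eq:degenerate}
\|\Lambda+N\|\le2(1+\|H\|)^2\eta_1\le C/L.
\end{equation}

If $d_u=1$, then $\Lambda_{uu}=0$ and $|N_{vv}|\le|N_{uu}|$, so \eqref{eq:degenerate} forces $|\Lambda_{vv}|\le C/L$. As $\Lambda_{vv}$ is Cauchy of scale at least $2/3$, this has probability $O(1/L)$. The case $d_v=1$ is the same. If $d_u,d_v\ge3$, consider
\[
\Psi:=\frac{\det\Lambda+1/(d_ud_v)}{\det(\Lambda+i)}.
\]
On the product of upper half-planes $|\Psi|\le5$, and $|\Psi(i)|\ge\frac14(1-1/d_u-1/d_v)\ge1/12$. Hence $\Ex\log|\Psi|\ge-\log12$, and $\Pb(|\Psi|\le\varepsilon)\le C/\log(1/\varepsilon)$. But \eqref{eq:degenerate} and $\|\Lambda\|\le L^{1/2}$ imply $|\Psi|\le CL^{-1/2}$. This has probability $O(1/\log L)$.
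\end{proof}

\section{Reservoirs}\label{sec:reservoir}

\subsection{Marking the nearly resonant edges}

Put $R:=L^{16}$ and $p:=L^{-19}$. Let $\gamma$ be the Gaussian density with mean $R$ and standard deviation $R/L^2$, and let $m:=p\gamma/\rho$. Then $m\le C/L$ on $\R$.

We enlarge the probability space as follows. Given $t$, each edge $j\ne e_0$ independently receives the \emph{mark} $+$ with probability $m(t_j)$, receives the mark $-$ with probability $m(-1/t_j)$, and otherwise stays unmarked. The edge $e_0$ is never marked. The marks are then independent, and each sign has probability $p$.

For an edge $j$ with mark $s$, we use the coordinate $x_j:=t_j$ if $s=+$, and $x_j:=-1/t_j$ if $s=-$. Given the marks, $x_j$ has density $\gamma$, and
\begin{equation}\label{eq:Mx}
2M_j=x_j\,b_j^s(b_j^s)^\top-x_j^{-1}b_j^{-s}(b_j^{-s})^\top.
\end{equation}

For an edge $j$ with ends $u\ne v$, put
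\[
a_j:=|f(u)|+|f(v)|,\qquad q_j:=\frac{\big||f(u)|-|f(v)|\big|}{a_j}.
\]
By Lemma~\ref{lem:unequal}, $q_j>0$. We denote the two vectors $b_j^\pm$ by $h_j$ and $l_j$, in such a way that $|\langle h_j,f\rangle|=a_j$ and $|\langle l_j,f\rangle|=q_ja_j$. If $j$ has mark $s$, we call it \emph{heavy} when $b_j^s=h_j$, and \emph{light} when $b_j^s=l_j$.

\begin{defn}\label{def:res}
Let $e\ne e_0$ be unmarked. A \emph{reservoir} for $e$ is a set $S$ of marked edges, whose vertex set $W$ contains the ends of $e$ and has size at most $7L$, of one of two types.
\begin{enumerate}
\item[(a)] The edge $e$ is a loop, and $S$ consists of one loop at the same vertex, marked $+$.
\item[(b)] The graph $S\cup\{e\}$ is bipartite, and $S$ consists of a spanning tree of $W$ made of heavy edges, together with one light edge $*$. Moreover,
\begin{equation}\label{eq:res}
a_j\ge a_e/L,\qquad q_j\le Lq_*\qquad\text{for all }j\in S\cup\{e\}.
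\end{equation}
\end{enumerate}
\end{defn}

In both cases $|S|=|W|$. Whether $S$ is a reservoir depends only on $f$ and on the marks.

\subsection{Changing one phase at fixed vertex values}

Let $S$ be a reservoir for $e$, and fix $f$. Define
\[
\An:=\{t\in\C:L^{-8}\le|t|\le L^8\},\qquad\mathbb D:=\{x\in\C^S:|x_j-R|<R/2\text{ for all }j\}.
\]
The contribution of $S\cup\{e\}$ to Kirchhoff's conditions is
\[
y(t,x):=M_e(t)f+\sum_{j\in S}M_jf\in\C^W,
\]
where $M_j$ is expressed through $x_j$ by \eqref{eq:Mx}.

\begin{lem}\label{lem:solve}
\leavevmode
\begin{enumerate}
\item The map $y(t,\cdot)$ is injective on $\mathbb D$. Its Jacobian determinant is a nonzero constant times $1+O(1/L)$.
\item Let $t^0\in\An$ and $x^0$ be real, with $|x_j^0-R|\le R/4$ for all $j$. Then the equation $y(t,x)=y(t^0,x^0)$ has a solution $x(t)\in\mathbb D$ for every $t\in\An$. It is holomorphic in $t$, real for real $t$, and satisfies $|x_j(t)-x_j^0|\le12L^{10}$.
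\end{enumerate}
\end{lem}

\begin{proof}
For type (a), the equation reads $t+x=t^0+x^0$, and there is nothing to prove.

For type (b), change the sign of the coordinate $v$ according to $\sgn f(v)$ and to the side of the bipartition containing $v$. For each $j\in S\cup\{e\}$ with ends $u,v$, the vector $h_j$ then becomes $\pm(\one_u-\one_v)$, and $l_j$ becomes $\pm(\one_u+\one_v)$. So the vectors $h_j$ of the tree, together with $l_*$, form a basis of $\C^W$. We use the norm
\[
\Big\|\sum_{j\ne*}z_jh_j+z_*l_*\Big\|:=\max\Big(\max_{j\ne*}|z_j|,\ |z_*|/q_*\Big).
\]
Summing along paths in the tree shows that $\|h_j\|\le1$ and $\|l_j\|\le2/q_*$ for all $j\in S\cup\{e\}$.

Introduce the linear coordinate $z:=\sum_{j\ne*}x_j\langle h_j,f\rangle h_j+x_*\langle l_*,f\rangle l_*$. By \eqref{eq:Mx},
\[
2y=2M_e(t)f+z-\sum_{j\ne*}x_j^{-1}\langle l_j,f\rangle l_j-x_*^{-1}\langle h_*,f\rangle h_*.
\]
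On $\mathbb D$, the derivative of the last two terms with respect to $z$ has norm at most
\[
\sum_{j\ne*}\frac{4q_j}{R^2}\cdot\frac2{q_*}+\frac4{R^2}\le\frac{CL^2}{R^2},
\]
by \eqref{eq:res}. Since $\mathbb D$ is convex, (1) follows.

For $t\in\An$ we have $\|2M_e(t)f\|\le L^8a_e(1+2q_e/q_*)\le3L^9a_e$. The ball $\|z-z^0\|\le12L^9a_e$ corresponds to $|x_j-x_j^0|\le12L^9a_e/a_j\le12L^{10}$, so it lies in $\mathbb D$. The contraction principle gives a solution in this ball. It is holomorphic by the implicit function theorem, and real for real $t$ by uniqueness.
\end{proof}

\subsection{Most edges have a reservoir}

The eigenfunction is correlated with the marks in a way we do not control. We therefore construct reservoirs for all possible $f$ at once. The first pass below is the greedy spanner algorithm of \cite{ADD}.

\begin{lem}\label{lem:select}
There is a rule, depending only on $f$ and on the marks, which assigns reservoirs $S_e$, with vertex sets $W_e$, to some of the edges, and has the following properties.
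\begin{enumerate}
\item Each vertex $v$ belongs to at most $2L^2d_v$ of the sets $W_e$.
\item With high probability, all but $o(E)$ edges are assigned a reservoir.
\end{enumerate}
\end{lem}

\begin{proof}
We disregard $e_0$ throughout. A vertex with $n$ loops has none marked $+$ with probability $(1-p)^n$, and $n(1-p)^n\le1/p$. So with high probability all but $VL^{20}$ unmarked loops have a reservoir. For the other edges we prove the following.

\smallskip
\emph{Claim. With high probability, for every nowhere vanishing $f$ with all $q_j>0$ and every set $U$ of vertices, all but $8VL^{22}$ of the unmarked non-loop edges of $\Gamma-U$ have a reservoir avoiding $U$.}
\smallskip

Fix first a deterministic $f$ and $U$. Label the vertices by distinct binary strings of a common length at most $2L$. Group the non-loop edges of $\Gamma-U$ by the first digit in which their ends differ, and by whether $q_e<1/L$ or $q_e\ge1/L$. This gives at most $4L$ bipartite groups. The \emph{left end} of an edge is the one whose digit is $0$. We make two passes through each group, breaking ties in a fixed way.

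In the first pass, we order the edges by increasing $q_e$ if $q_e<1/L$ in the group, and by decreasing $a_e$ otherwise. We build a graph, initially empty. An edge is \emph{spanned} if its ends are already joined in this graph by a path of length at most $3L$. An edge that is not spanned is added to the graph if it is heavy. The graph has no cycle of length at most $3L$. It therefore has fewer than $2V$ edges, since otherwise it would contain a subgraph of minimum degree three, and hence a cycle of length at most $2\log_2V+2$. Each edge that is not spanned is added with conditional probability $p$. So there are at most $VL^2/p$ such edges, except with probability $e^{-cVL^2}$.

In the second pass, we condition on the set of heavy edges and examine the spanned edges that are not heavy. We order them by decreasing $q_e$ in the groups with $q_e<1/L$, and by decreasing $a_e$ in the others. An edge is \emph{anchored} if an earlier edge of this pass is light and has the same left end. Each edge that is not anchored is light with conditional probability at least $p$, and this can happen only once for each left end. So at most $VL^2/p$ edges are not anchored, except with probability $e^{-cVL^2}$.

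Let $e$ be unmarked, spanned and anchored by the light edge $*$. The heavy paths spanning $e$ and $*$ have a common vertex. Let $S$ consist of $*$ and a spanning tree of the union of these two paths. We check \eqref{eq:res}. In a group with $q\ge1/L$, the orderings give $a_j\ge a_e$, and $q_j\le1\le Lq_*$. In a group with $q<1/L$, the orderings give $q_j\le q_*$. In this case $|f|$ changes by a factor of at most $\frac{L+1}{L-1}$ along each edge, so all the $a_j$ agree up to a bounded factor. Thus $S$ is a reservoir. The number of exceptional edges is at most $4L\cdot2VL^2/p=8VL^{22}$.

The procedure depends on $f$ only through its signs, the groups and the orderings. Comparisons of the $a_e$ are linear conditions on the vector $|f|$. Comparisons of the numbers $q_e=\tanh\frac12\big|\log|f(u)/f(v)|\big|$, with each other and with $1/L$, are decided by affine conditions on $\log|f|$. An arrangement of $n$ hyperplanes in $\R^V$ has at most $(Cn)^V$ faces, and here $n\le CE^2$. Together with the choices of the signs and of $U$, there are at most $e^{CVL}$ cases. A union bound proves the claim.

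Now assign reservoirs one at a time, in a fixed order, for as long as this is possible with each vertex $v$ used at most $\lceil L^2\rceil d_v$ times. Let $U$ be the set of vertices that reach this limit. Then $L^2\sum_{v\in U}d_v\le7LE$, so at most $7E/L$ edges meet $U$. By maximality, no unassigned edge has a reservoir avoiding $U$. With high probability only $o(E)$ edges are marked, and $VL^{22}=o(E)$. So (2) follows from the claim.
\end{proof}

\section{The Gaussian component -- proof of Theorem \ref{thm:main}}\label{sec:gauss}

\subsection{Modified signs}

Let $J:=\{t\in\R:|t+t^{-1}|\le2L^7\}\subset\An$. The next lemma, proved in Appendix~\ref{app}, gives a version of the sign function that is almost orthogonal to holomorphic functions.

\begin{lem}\label{lem:chi}
There is a real function $\chi$, supported on $J$, with $|\chi|\le L^5$, $\int\chi^2\rho\le1$ and $\int(\chi-\sgn)^2\rho=o(1)$, such that every $w$ holomorphic on $\An$ satisfies
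\begin{equation}\label{eq:chi}
\Big|\int\chi(t)w(t)\rho(t)\,dt\Big|\le C(2/L)^L\sup_{\An}|w|.
\end{equation}
\end{lem}

Note that $(2/L)^L=E^{-\log(L/2)}$ decays faster than any power of $E$. Put $\varphi_e:=\exp(-L^{15}g_{W_e})$ if $e$ is assigned a reservoir, and $\varphi_e:=0$ otherwise. For an edge $e$ with ends $u,v$, define
\[
T_e:=-\sgn\big(f(u)f(v)\big)\,\chi(t_e)\,\varphi_e,\qquad T:=\sum_eT_e,\qquad Z:=\frac T{\sqrt\beta}.
\]

\begin{lem}\label{lem:Q}
The variables $Q_1:=\beta^{-1}\sum_eT_e^2$ and $Q_2:=\beta^{-1}\sum_eT_eX_e$ satisfy $\Ex|Q_i-1|^n\to0$ for every $n$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:select} and \ref{lem:trace}, with high probability
\[
\sum_e(1-\varphi_e)\le o(E)+2L^{17}\sum_vd_vg_v\le o(E)+4VL^{20}=o(E).
\]
Also $|T_e-X_e|\le|\chi(t_e)-\sgn t_e|+(1-\varphi_e)$ for $e\ne e_0$. Hence $\beta^{-1}\sum_e(T_e-X_e)^2\to0$ in probability, and so $Q_1,Q_2\to1$ in probability. Finally, $Q_1\le\beta^{-1}\sum_{e\ne e_0}\chi(t_e)^2$. The summands are independent, bounded by $L^{10}$ and of mean at most $1$. By Hoeffding's inequality, all moments of $Q_1$ stay bounded. The same holds for $Q_2$, since $Q_2^2\le2Q_1$.
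\end{proof}

\subsection{Decorrelation}

\begin{prop}\label{prop:key}
For every integer $k\ge0$ there is a constant $C_k$ such that, for every edge $e$ and every function $F$ with $|F|\le1$,
\[
\Big|\Ex\big[T_e\,(T-T_e)^k\,F(2\sigma-X_e)\big]\Big|\le C_k/E.
\]
\end{prop}

\begin{proof}
Fix the marks and a set $S$, and restrict to those $f$ for which $S_e=S$. These events are disjoint, and $T_e=0$ outside their union. We may also restrict to $t_e\in J$. Write $W=W_e$, and let $t'$ denote the variables $t_j$ with $j\notin S\cup\{e\}$. They include $t_{e_0}$. By Lemma~\ref{lem:KR} and \eqref{eq:tM}, the measure on our event is
\[
|\det\tM|\;\rho(t_e)\,m_0(t_e)\prod_{j\in S}\gamma(x_j)\;\delta(Mf)\,dt_e\,dx\,dt'\,df,
\]
times a factor that depends only on $(t',f)$. Here $m_0(t):=1-m(t)-m(-1/t)$.

For real $x\in\mathbb D$, Lemma~\ref{lem:solve}(1) allows us to replace the coordinate $x$ by $y=y(t_e,x)$. In the coordinates $(t_e,y,t',f)$, the vector $Mf$ does not depend on $t_e$. So the measure disintegrates over the \emph{curves} on which $(y,t',f)$ is constant. On each curve it is proportional to
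\begin{equation}\label{eq:curve}
\Big|\frac{\det\tM}{\det(\partial y/\partial x)}\Big|\;m_0(t_e)\prod_{j\in S}\gamma(x_j)\;\rho(t_e)\,dt_e,\qquad t_e\in J.
\end{equation}
The vector $f$ is constant on a curve, and therefore so is the entire assignment of reservoirs.

Call a curve \emph{good} if it has a point with $|x_j-R|\le R/4$ for all $j\in S$, and a point with $g_W\le L^{-13}$. At a point that is not on a good curve, either some marked edge has $|x_j-R|>R/4$, or $\varphi_e\le e^{-L^2}$. The first event has total probability at most $Ee^{-cL^4}$. The variable under the expectation is bounded by $(EL^5)^{k+1}\varphi_e$. So these points contribute $O_k(1/E)$.

Consider a good curve, and let $t^*\in J$ be a point on it with $g_W\le L^{-13}$. By Lemma~\ref{lem:solve}(2), the curve is defined over all of $J$ and extends holomorphically to $t_e=t\in\An$, with $|x_j(t)-x_j(t^*)|\le24L^{10}$. The matrix $B(t):=\tM(t)-\tM(t^*)$ is supported on $W\times W$. By \eqref{eq:M} and \eqref{eq:Mx}, its norm is at most $CL^{11}$. So Lemma~\ref{lem:stable} applies at $t^*$, with $\theta\le1/L$, for all $t\in\An$. This has three consequences.

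First, the factor multiplying $\rho$ in \eqref{eq:curve} is a constant times a function $w_0$ that is holomorphic on $\An$ and equal to $1+O(1/L)$ there. For the two determinants, this is Lemma~\ref{lem:stable}(1) and Lemma~\ref{lem:solve}(1). In particular, their signs do not change on $J$. Each of the at most $7L$ functions $\log\gamma(x_j(t))$ varies by at most $C(L^4/R^2)\cdot R\cdot L^{10}=CL^{-2}$. Finally, $m_0=1+O(e^{-cL^4})$ on $\An$, because $L^8\le R/4$.

Second, $2\sigma-X_e$ is constant on the real curve. Indeed, $\sig M$ is constant by Lemma~\ref{lem:stable}(1). So is each $X_j$ with $j\ne e$, since $f$ and $t'$ are fixed and $x_j>0$ for $j\in S$. Now apply Lemma~\ref{lem:count}.

Third, each $g_v$ extends holomorphically to $\An$ with positive real part, by Lemma~\ref{lem:stable}(2). So each $\varphi_j$ extends holomorphically with $|\varphi_j|\le1$. If $j\ne e$ is assigned a reservoir, then $j$ is unmarked, so $j\notin S$ and $\chi(t_j)$ is constant on the curve. Hence $\varphi_e\,(T-T_e)^k$ extends to a holomorphic function $w_1$ on $\An$ with $|w_1|\le(EL^5)^k$.

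The average of $T_e(T-T_e)^kF(2\sigma-X_e)$ over a good curve therefore has modulus at most
\[
\frac{\big|\int\chi\,w_0w_1\,\rho\,dt\big|}{\int_Jw_0\,\rho\,dt}\le C(2/L)^L(EL^5)^k,
\]
by \eqref{eq:chi}. This is $O_k(1/E)$. Integrating over the good curves and summing over the events completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $r\in\R$, and put $\mu_k(r):=\Ex[Z^ke^{ir\hs}]$. By Proposition~\ref{prop:key},
\[
\mu_{k+1}(r)=\frac1{\sqrt\beta}\sum_e\Ex\Big[T_e\Big(Z^ke^{ir\hs}-\big(Z-\tfrac{T_e}{\sqrt\beta}\big)^ke^{ir(\hs-X_e/\sqrt\beta)}\Big)\Big]+o(1).
\]
Since $|T_e|\le L^5$, Taylor's formula gives
\begin{equation}\label{eq:IBP}
\mu_{k+1}(r)=k\,\Ex\big[Q_1Z^{k-1}e^{ir\hs}\big]+ir\,\Ex\big[Q_2Z^ke^{ir\hs}\big]+o(1)\,\Ex(1+|Z|)^k.
\end{equation}
Take $r=0$ and $k$ odd. By H\"older's inequality and Lemma~\ref{lem:Q}, the right-hand side of \eqref{eq:IBP} is at most $C_k(1+\Ex Z^{k+1})^{k/(k+1)}$. So all moments of $Z$ stay bounded. Lemma~\ref{lem:Q} now turns \eqref{eq:IBP} into
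\[
\mu_{k+1}(r)=k\,\mu_{k-1}(r)+ir\,\mu_k(r)+o(1).
\]
For a standard Gaussian $\xi$, the numbers $\Ex(\xi+ir)^k$ satisfy this recursion exactly. Hence
\[
\mu_k(r)=\mu_0(r)\,\Ex(\xi+ir)^k+o(1)\qquad\text{for every }k.
\]
In particular, the moments of $Z$ converge to those of $\xi$. We may therefore expand $e^{isZ}$ to order $2n-1$, bound the remainder by $|sZ|^{2n}/(2n)!$, and let $n\to\infty$ after $\beta\to\infty$. This gives
\[
\Ex\,e^{isZ+ir\hs}=\mu_0(r)\,e^{-s^2/2-sr}+o(1).
\]
Put $Y:=\hs-Z$ and replace $s$ by $s-r$. We obtain
\[
\Ex\,e^{isZ+irY}=e^{-s^2/2}\cdot e^{r^2/2}\mu_0(r)+o(1).
\]
Comparing with the case $s=0$ proves \eqref{eq:main} under $\Pb_{e_0}$, uniformly in $e_0$. For given edge lengths, we choose $e_0$ at random with the weights of Lemma~\ref{lem:ABB}(1). This completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{lem:chi}}\label{app}

Put $n:=\lceil L\rceil$ and $a:=L^7$. Under $\rho$, the variable $y=(t+t^{-1})/2$ has the sign of $t$, and it has density $1/(\pi|y|\sqrt{y^2-1})$ on $|y|\ge1$. Let $\nu$ be the restriction of this law to $[-a,a]$. Let $P$ be the orthogonal projection of $\sgn y$, in $L^2(\nu)$, onto the polynomials of degree at most $n$. By symmetry, $P$ is odd. Define
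\[
\chi(t):=\sgn y-P(y)\quad\text{for }t\in J,\qquad\chi(t):=0\quad\text{otherwise}.
\]
Then $\int\chi^2\rho\le1$.

Let $b:=\sup_{[-a,a]}|P|$. Markov's inequality for polynomials gives $|P'|\le n^2b/a$ on $[-a,a]$. So $|P|\ge b/2$ on an interval of length $a/(2n^2)$. At least half of this interval lies in $|y|\ge1$, where the density of $\nu$ is at least $1/(\pi a^2)$. Hence $b\le Cn\sqrt a\,\|P\|$. On the other hand, $|P(y)|\le n^2b|y|/a$, so
\[
\|P\|^2=\int P\sgn y\,d\nu\le\frac{Cn^2b\log a}a\le\frac{Cn^3\log a}{\sqrt a}\,\|P\|.
\]
Therefore $\|P\|\le CL^{-1/2}\log L$ and $b\le CL^4\log L$. Since $\int_J\rho\to1$, this gives $|\chi|\le L^5$ and $\int(\chi-\sgn)^2\rho=o(1)$.

The substitution $t\mapsto1/t$ preserves $\chi$ and the measure $\rho\,dt$, and $t^k+t^{-k}$ is a polynomial in $y$ of degree $|k|$. Thus $\int\chi\,t^k\rho\,dt=0$ for $|k|\le n$. The Laurent coefficients of $w$ satisfy $|w_k|\le L^{-8|k|}\sup_\An|w|$, while $|t^k|\le(2L^7)^{|k|}$ on $J$. Summing over $|k|>n$ proves \eqref{eq:chi}. \qed

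\end{document}
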